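\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}
\title{Andreev enhancement of a many-channel quantum pump at arbitrary pumping amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adiabatic pumping through a chaotic conductor with $N_1\gg1$ channels to a normal lead and $N_2\gg1$ channels to a superconducting lead is solved in random-matrix theory. The pumped current is shown to be Gaussian. Its variance is obtained explicitly for any pumping cycle and any contact transparencies, with and without time-reversal symmetry. This gives the ratio $R$ of the root-mean-square (rms) currents in the superconducting and normal states. For one resonant level at zero temperature, the ratio of currents under weak pumping is known to be four for symmetric contacts and at most 4.23. For the chaotic conductor with ideal contacts in a weak magnetic field, $R$ grows as $(N_2/N_1)^{3/2}/\sqrt2$ in the weak pumping regime and as $(N_2/N_1)^{3/4}/\sqrt2$ in the strong pumping regime. If $N_2\ge10N_1$, it exceeds 4.23 for harmonic gate voltages of every amplitude and phase difference, without tuning to a resonance. The sharp lower bound on $R$ over all cycles is also found. In zero field $R$ stays bounded for harmonic gate voltages.
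\end{abstract}
\maketitle

\section{Introduction}

Two gate voltages that oscillate out of phase can drive a dc current through an unbiased coherent conductor~\cite{switkes,brouwer,zhou}. In a chaotic or disordered conductor this current varies from sample to sample. With normal leads, its statistics were found by Brouwer~\cite{brouwer} for weak pumping and by Shutenko, Aleiner and Altshuler~\cite{shutenko} for arbitrary amplitude.

When one lead is superconducting, Andreev reflection changes the current from $I^N$ to $I^{NS}$. Wang et al.~\cite{wang1} found $I^{NS}/I^N=4$ for weak pumping through a symmetric resonant level. Wei and Wang~\cite{wei} obtained the same ratio numerically for carbon nanotubes with one level at the Fermi energy, and saw it fall as the amplitude increases. For a cycle that encloses the whole resonance line the ratio is one~\cite{wang2,blaauboer}. Blaauboer~\cite{blaauboer} gave the multichannel scattering formula, applied it to a ballistic double barrier, and showed that asymmetric contacts raise the single-level ratio to at most 4.23. Taddei et al.~\cite{taddei} treated several superconducting leads. Splettstoesser et al.~\cite{splett} included Coulomb repulsion, and found that the single-level ratio can be much larger at temperatures above the level width. To our knowledge, the enhancement has not been calculated for a chaotic conductor with many overlapping levels, even for weak pumping.

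In this paper we calculate it at zero temperature for every amplitude and every shape of the cycle. We write the pumped charge of Ref.~\cite{wei} as a derivative of a log-determinant, whose fluctuations reduce to a $2\times2$ or $4\times4$ determinant. Such fluctuation determinants are known from circuit theory~\cite{campagnano} and from the theory of block Gaussian matrices~\cite{diaz}, and we derive the version that we need. We find that in a weak magnetic field the rms enhancement grows as a power of $N_2/N_1$ and survives strong pumping. It therefore passes the resonant values 4 and 4.23 in typical samples. A related sensitivity to the field at $N_2\gg N_1$ was noted for conductance fluctuations by Brouwer and Beenakker~\cite{bb}.

\section{Theory}

We consider noninteracting electrons at zero temperature and zero bias. The conductor has $M$ orbitals and Hamiltonian $H(X)$, and $X=(X_1,X_2)$ moves adiabatically around a piecewise smooth closed curve with frequency $\omega$. The current per spin is $I=\omega Q/2\pi$, where $Q=-(e/2\pi)\oint q\,dt$ and~\cite{brouwer,wang1,wei}
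\begin{align}
q^N&=\Tr[G\Gamma_LG^\dagger\dot H],\qquad G=[i\eta+i(\Gamma_L+\Gamma_R)/2-H]^{-1},\\
q^{NS}&=\Tr[(G_{11}\Gamma_LG_{11}^\dagger-G_{12}\Gamma_LG_{12}^\dagger)\dot H]
=\tfrac12\Tr[{\cal G}\Gamma_L\tau_z{\cal G}^\dagger\dot{\cal H}].\label{qns}
\end{align}
Here $\Gamma_{L,R}$ are the linewidth matrices, $\tau_i$ are Pauli matrices in Nambu space, and $G_{11},G_{12}$ are blocks of
\begin{equation}
{\cal G}=[i\eta+i\Gamma_L/2-{\cal H}]^{-1},\qquad
{\cal H}=\begin{pmatrix}H&\Gamma_R/2\\ \Gamma_R/2&-H^*\end{pmatrix}.
\end{equation}
The gap drops out of the wide-band self energy at the Fermi level. The second form of Eq.~(\ref{qns}) follows from $\tau_y{\cal H}^*\tau_y=-{\cal H}$.

We use the standard model of a chaotic conductor~\cite{beenakker,shutenko}. Let $N=N_1+N_2$, $\nu_j=N_j/N$, $p=N/M$ and
\begin{equation}
H(X)=H_0+\sqrt{p/2}\,(X_1V_1+X_2V_2).
\end{equation}
The Hermitian matrices $H_0,V_1,V_2$ are independent and Gaussian, each with zero mean and
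\begin{equation}
\langle V_{ij}V_{kl}\rangle=(\delta_{il}\delta_{jk}+\delta_{\beta1}\delta_{ik}\delta_{jl})/M .
\end{equation}
We call these two index pairings direct and crossed. In zero field $\beta=1$. The case $\beta=2$ describes a field that breaks time-reversal symmetry in the conductor but is too weak to affect the superconductor or the spin.

The contacts are $\Gamma_L=2x_1\Pi_1$ and $\Gamma_R=2x_2\Pi_2$, where $0<x_j\le1$ and the $\Pi_j$ project on disjoint sets of $N_j$ orbitals. Their transparencies, and the Andreev probability of the right contact, are
\begin{equation}
T_j=\frac{4x_j}{(1+x_j)^2},\qquad T_A=\frac{T_2^2}{(2-T_2)^2}=\frac{4x_2^2}{(1+x_2^2)^2}.
\end{equation}
We write $g_j=\nu_jT_j$, $g=g_1+g_2$ and $g_A=\nu_2T_A$. Throughout, $M\to\infty$ is taken first, at fixed $p$ and $\eta>0$, followed by $\eta/p\to0$ and $p\to0$. This is the regime $1\ll N\ll M$.

The mean of $Q$ is zero. Indeed, the Gaussian matrix $\dot H$ is the sum of a centered matrix independent of $H$ and of $(X\cdot\dot X)H$ times a function of $|X|^2$. The law of $H$ depends only on $|X|^2$, so $\langle q\rangle$ is a total time derivative.

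To see that $Q$ is Gaussian, regard it as a function of independent standard normal variables. A unit displacement of these changes $H$ and $\dot H$ by $O(M^{-1/2})$ in Hilbert--Schmidt norm, and the Green's functions have norm at most $1/\eta$. Hence the gradient of $Q$ is $O(1)$ and its Hessian has operator norm $O(1/M)$, in every moment. Chatterjee's inequality~\cite{chatterjee} bounds the total variation distance to the Gaussian of equal mean and variance by $2\sqrt5\,\langle|\nabla Q|^4\rangle^{1/4}\langle\|\nabla^2Q\|^4\rangle^{1/4}/\langle Q^2\rangle$. The limiting law is therefore fixed by the variance. We shall obtain it in the form
\begin{equation}
\langle Q^2\rangle=\Big(\frac e{2\pi}\Big)^2J[K],\qquad
J[K]=\oint\!\!\oint K(z)\,dX\cdot dX',\label{var}
\end{equation}
where $d=X-X'$ and $z=|d|^2$. The kernels $K$ are Eqs.~(\ref{K1}), (\ref{KN}) and (\ref{K2}) below.

The first step is to generate $q$ from a determinant. Introduce further Pauli matrices $\sigma_i$, with $\sigma_-=(\sigma_x-i\sigma_y)/2$ and $\Lambda_\alpha=\sigma_z\cos\alpha+\sigma_x\sin\alpha$. Let $a$ and $\psi$ be formal sources, each kept to first order, and let $Z=\ln\det A$ with either
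\begin{align}
A&=i\eta\sigma_z+\tfrac i2(\Gamma_L\Lambda_\psi+\Gamma_R\Lambda_\gamma)-H-a\dot Hn,\quad\text{or}\label{Aa}\\
A&=i\eta\sigma_z+\tfrac i2\Gamma_L(\sigma_z+\psi\tau_z\sigma_x)-{\cal H}-a\dot{\cal H}n .\label{Ab}
\end{align}
Put $W=A^{-1}$. For Eq.~(\ref{Aa}), $\partial_a\partial_\psi Z=\frac i2\Tr[W\Gamma_L\sigma_xW\dot Hn]$ with $W$ at zero sources, and similarly for Eq.~(\ref{Ab}). The four cases are
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}c@{\qquad}c}
system & matrix $A$ & $n$ & $\partial_a\partial_\psi Z$\\ \hline
normal, $\beta=1$ & Eq.~(\ref{Aa}), $\gamma=0$ & $\sigma_x$ & $iq^N$\\
normal, $\beta=2$ & Eq.~(\ref{Aa}), $\gamma=0$ & $\sigma_-$ & $iq^N/2$\\
NS, $\beta=1$ & Eq.~(\ref{Aa}), $\gamma=\pi/2$ & $\sigma_x$ & $iq^{NS}$\\
NS, $\beta=2$ & Eq.~(\ref{Ab}) & $\sigma_-$ & $iq^{NS}$
\end{tabular}
\end{center}
The first two lines use $W={\rm diag}(G,G^\dagger)$, with $G^T=G$ for $\beta=1$. The last uses $W={\rm diag}({\cal G},{\cal G}^\dagger)$. For the third, real $H$ gives $\tau_z{\cal G}^{-1}=i(\eta+\Gamma_L/2)\tau_z-i\Gamma_R\tau_y/2-H$. This is $A$ at zero sources once $(\tau_z,-\tau_y)$ are renamed $(\sigma_z,\sigma_x)$. Then ${\cal G}=W\tau_z$ and $W^\dagger=\tau_xW\tau_x$ turn Eq.~(\ref{qns}) into $2q^{NS}=\Tr[W\Gamma_L\tau_yW\dot H\tau_y]$, as required.

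Next we find the covariance of $Z$ and $Z'$, where the prime denotes a second time $t'$ with sources $a',\psi'$. The nonrandom part of $A$ is diagonal in the orbitals, with blocks $D_1,D_2$ on the contacts and $D_0$ elsewhere. The direct pairing of the random parts of $A$ and $A'$ acts on a $2\times2$ or $4\times4$ block $Y$ as
\begin{equation}
{\cal S}[Y]=Y+\frac p2\sum_{k=1}^2\hat X_kY\hat X_k',\qquad \hat X=X+a\dot Xn .
\end{equation}
For Eq.~(\ref{Ab}) only the Nambu-diagonal part of $Y$ is kept, because $H$ and $H^*$ have no direct pairing when $\beta=2$. Let ${\cal S}_0$ be the same map with $\hat X'=\hat X$.

For Gaussian variables, ${\rm Cov}(Z,Z')=\int_0^1ds\,\langle\nabla Z\cdot\nabla Z'_s\rangle$, where the subscript means that the gradient is evaluated on a copy of the variables having correlation $s$ with the original. Since $\delta Z=\Tr(W\delta A)$, the direct pairing contributes $\int_0^1ds\,\Tr({\cal W}_s{\cal S})$. Here ${\cal W}_s[Y]=M^{-1}\sum_i\langle(WYW_s')_{ii}\rangle$, and the trace is that of a linear map on blocks.

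Now average the identities $AW=1$ and $A(WYW_s')=YW_s'$, using Gaussian integration by parts. Averages over orbitals have variance $O(M^{-2})$ by the Poincar\'e inequality, so they factor out. Each crossed pairing gives $1/M$ times an entry of a matrix of bounded norm and drops out. For $M\to\infty$ the diagonal blocks $m_j$ of $\langle W\rangle$, and the map ${\cal W}_s$, thus obey
\begin{gather}
m_j=(D_j-\Sigma)^{-1},\qquad \Sigma={\cal S}_0\Big[(1-p)m_0+p\sum_{j=1}^2\nu_jm_j\Big],\label{dyson}\\
{\cal W}_s={\cal C}(1+s{\cal S}{\cal W}_s),\qquad
{\cal C}[Y]=(1-p)m_0Ym_0'+p\sum_{j=1}^2\nu_jm_jYm_j' .
\end{gather}
For large $\eta$ these equations are contractions and determine the limits. Integration over $s$ gives
\begin{equation}
{\rm Cov}_{\rm direct}(Z,Z')=-\ln\det(1-{\cal CS}).\label{cov}
\end{equation}
The source derivatives of $\langle W\rangle$ and of the covariance are analytic for ${\rm Re}\,\eta>0$ and locally bounded uniformly in $M$. By Vitali's theorem the result extends to all $\eta>0$ at which the determinant is nonzero.

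The crossed contribution to the covariance is the direct one with $A'$ replaced by its transpose. It is absent for the normal system with $\beta=2$. In the other three cases it equals Eq.~(\ref{cov}), because $A^T=A$ for $\beta=1$, while Eq.~(\ref{Ab}) obeys $A^T=-(\tau_y\sigma_x)A(\tau_y\sigma_x)$.

We now let $p\to0$. Write $\Sigma=-i\Lambda(1+pb)$ with $\Lambda^2=1$ and $[\Lambda,b]=0$. Then $m_0=-i\Lambda(1-pb)+O(p^2,\eta)$. With $w_j=im_j$, Eq.~(\ref{dyson}) divided by $p$ becomes
\begin{equation}
4b+2=B\equiv\sum_k\Lambda\hat X_k\Lambda\hat X_k+2\Lambda\sum_j\nu_jw_j ,\label{B}
\end{equation}
so $\Lambda$ is fixed by $[\Lambda,B]=0$. On blocks with $\Lambda Y\Lambda'=Y$, the map $1-{\cal CS}$ equals $2+O(p)$. On blocks with $\Lambda Y\Lambda'=-Y$ it equals $p{\cal M}/4$ to leading order, where $\cal M$ is the projection on that subspace of
\begin{equation}
Y\mapsto BY+YB'-2\sum_k\hat X_kY\hat X_k'+4\sum_j\nu_jw_jYw_j' .\label{M}
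\end{equation}
The coupling between the two subspaces is $O(p)$. Hence Eq.~(\ref{cov}) tends to $-\ln\det{\cal M}$ plus a term independent of the sources.

The solutions found below are the physical ones. At zero sources they have invertible $\cal M$, which for $A'=A$ is the linearization of the equation for $\Lambda$. The implicit function theorem therefore continues them smoothly to small $p$ and $\eta/p$. Their retarded self energies have negative imaginary part, and for $\eta>0$ the retarded Dyson equation has exactly one such solution~\cite{helton}.

Consider Eq.~(\ref{Aa}) first. Take $\Lambda=\Lambda_\theta$, and rotate about $\sigma_y$ so that $\Lambda$, and separately $\Lambda'$, becomes $\sigma_z$. With $\alpha_1=\psi-\theta$ and $\alpha_2=\gamma-\theta$,
\begin{equation}
w_j=(\sigma_z+x_j\Lambda_{\alpha_j})^{-1}=u_j\sigma_z+v_j\sigma_x,\qquad
(u_j,v_j)=\frac{(1+x_j\cos\alpha_j,\ x_j\sin\alpha_j)}{1+x_j^2+2x_j\cos\alpha_j}.\label{uv}
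\end{equation}
In this frame let $n$ have diagonal elements $\pm c$ and upper and lower off-diagonal elements $n_\pm$. For $n=\sigma_x$ these are $c=\sin\theta$ and $n_\pm=\cos\theta$. For $n=\sigma_-$ they are $c=\frac12\sin\theta$ and $n_\pm=\frac12(\cos\theta\mp1)$. The first term of $B$ is $|X|^2+2ac(X\cdot\dot X)\sigma_z$, so $[\Lambda,B]=0$ reads
\begin{equation}
\nu_1v_1+\nu_2v_2=0 .\label{saddle}
\end{equation}
Since $v_j$ increases with $\alpha_j$ on $[-\pi/2,\pi/2]$, at $\psi=0$ there is exactly one root $\theta$ in $[0,\gamma]$. It has $\cos\theta>0$, which is the required sign of the self energy.

On the two off-diagonal elements of $Y$, Eq.~(\ref{M}) is
\begin{equation}
{\cal M}=\begin{pmatrix}\mu+|d+\xi|^2&\kappa-2aa'n_+n_+'\,\dot X\cdot\dot X'\\
\kappa-2aa'n_-n_-'\,\dot X\cdot\dot X'&\mu+|d-\xi|^2\end{pmatrix},
\end{equation}
where
\begin{equation}
\xi=ac\dot X+a'c'\dot X',\qquad \mu=2\sum_j\nu_j(u_j+u_j'-2u_ju_j'),\qquad \kappa=4\sum_j\nu_jv_jv_j' .
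\end{equation}
At zero sources $\kappa\ge0$ and $\mu-\kappa=4\sum_j\nu_jx_j\cos\alpha_j/(1+x_j^2+2x_j\cos\alpha_j)>0$, so $\cal M$ is invertible. With $y=\mu+z$,
\begin{equation}
\partial_a\partial_{a'}\ln\det{\cal M}=
\frac{[4cc'y+2\kappa(n_+n_+'+n_-n_-')]\,\dot X\cdot\dot X'-8cc'(d\cdot\dot X)(d\cdot\dot X')}{y^2-\kappa^2}.
\end{equation}
For any function $F(z)$, the expression $\partial_t\partial_{t'}F=-4F_{zz}(d\cdot\dot X)(d\cdot\dot X')-2F_z\dot X\cdot\dot X'$ integrates to zero over the cycle. Choosing $F_{zz}=1/(y^2-\kappa^2)$, we may replace
\begin{equation}
\frac{y\,\dot X\cdot\dot X'-2(d\cdot\dot X)(d\cdot\dot X')}{y^2-\kappa^2}\ \longrightarrow\ f(y,\kappa)\,\dot X\cdot\dot X',\label{parts}
\end{equation}
where
\begin{equation}
f(y,\kappa)=\frac y{y^2-\kappa^2}-\frac1\kappa\artanh\frac\kappa y
=\frac1{2\kappa}\int_{-\kappa}^{\kappa}\frac{h\,dh}{(y-h)^2}
=\sum_{l\ \rm even}\frac l{l+1}\frac{\kappa^l}{y^{l+1}} .\label{f}
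\end{equation}
For $\beta=1$ we have ${\rm Cov}(q,q')=2\partial_a\partial_{a'}\partial_\psi\partial_{\psi'}\ln\det{\cal M}$. The kernel in zero field is therefore
\begin{equation}
K_{\beta=1}=8\,\partial_\psi\partial_{\psi'}\Big[\sin\theta\sin\theta'\,f(y,\kappa)
+\frac{\kappa\cos\theta\cos\theta'}{y^2-\kappa^2}\Big]_{\psi=\psi'=0}.\label{K1}
\end{equation}
With $\gamma=\pi/2$ this is $K^{NS}_{\beta=1}$.

With $\gamma=0$, to first order in each source, $v_j=T_j\alpha_j/4$, $\theta=\psi g_1/g$, $\mu=g$ and $f=0$. This gives
\begin{equation}
K^N=\frac{2g_1g_2(T_1g_2+T_2g_1)}{g^2(g+z)^2}.\label{KN}
\end{equation}
Equation~(\ref{KN}) holds for $\beta=2$ as well. The missing crossed pairing and $n_+=0$ each remove a factor of two, and the normalization $iq^N/2$ restores both. For ideal contacts we recover the double contour integral with prefactor $N_1N_2/N^2$ found in Ref.~\cite{shutenko}.

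It remains to treat Eq.~(\ref{Ab}). Take $\Lambda={\rm diag}(\Lambda_\theta,\Lambda_{-\theta})$ in Nambu space, with $\theta=O(\psi)$, and rotate each block to $\sigma_z$. The left contact is described by Eq.~(\ref{uv}) with $\alpha_1=\pm(\psi-\theta)$. For the right contact, $w_2=i(i\Lambda-x_2\tau_x)^{-1}$. Its diagonal blocks are $(\Lambda_{\pm\theta}+x_2^2\Lambda_{\mp\theta})^{-1}$, which have the form (\ref{uv}) with transparency $T_A$ and $\alpha_2=\mp2\theta$. Its off-diagonal blocks are $-ix_2(x_2^2+\Lambda_{\mp\theta}\Lambda_{\pm\theta})^{-1}$, which after the rotation become
\begin{equation}
-\tfrac i2\sqrt{T_A}\,\big(1\mp i\theta\sqrt{1-T_A}\,\sigma_y\big).
\end{equation}
Only the diagonal blocks enter $B$, and $[\Lambda,B]=0$ gives $g_1(\psi-\theta)=2g_A\theta$.

Let the matrices $\tau_i$ now act on the pair formed by the electron and hole blocks of $Y$. With $y=g_1+g_A+z$ and $c=\theta/2$, Eq.~(\ref{M}) becomes
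\begin{gather}
{\cal M}=\begin{pmatrix}y-g_A\tau_x+2(d\cdot\xi)\tau_z+|\xi|^2&\hat\kappa\\
\hat\kappa-2aa'\dot X\cdot\dot X'&y-g_A\tau_x-2(d\cdot\xi)\tau_z+|\xi|^2\end{pmatrix},\\
\hat\kappa=\tfrac14g_1T_1(\psi-\theta)(\psi'-\theta')+g_A\theta\theta'\,[T_A+(1-T_A)\tau_x].
\end{gather}
At zero sources its eigenvalues, $g_1+z$ and $g_1+2g_A+z$, are positive. Let $P=(y-g_A\tau_x)^{-1}$. The term of $\ln\det{\cal M}$ that contains all four sources is
\begin{equation}
2aa'(\dot X\cdot\dot X')\Tr(P^2\hat\kappa)+2|\xi|^2\Tr P-4(d\cdot\xi)^2\Tr(P\tau_zP\tau_z).
\end{equation}
Here $\Tr P=2y/(y^2-g_A^2)$ and $\Tr(P\tau_zP\tau_z)=2/(y^2-g_A^2)$. By Eq.~(\ref{parts}), the last two terms reduce to $2aa'\theta\theta'f(y,g_A)\,\dot X\cdot\dot X'$. Inserting $\theta=\psi g_1/(g_1+2g_A)$ and doubling for the crossed pairing, we obtain the kernel in a magnetic field,
\begin{equation}
K^{NS}_{\beta=2}=\frac{4g_1}{(g_1+2g_A)^2}\left[\frac{g_A(g_1+T_1g_A)}{(g_1+z)^2}
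+\frac{g_A[(2T_A-1)g_1+T_1g_A]}{(g_1+2g_A+z)^2}+g_1f(g_1+g_A+z,g_A)\right].\label{K2}
\end{equation}

\section{Result and discussion}

We compare the same conductor, driven around the same cycle, with the right lead superconducting or normal. The enhancement factor is
\begin{equation}
R=\frac{{\rm rms}\,I^{NS}}{{\rm rms}\,I^N}=\sqrt{\frac{J[K^{NS}]}{J[K^N]}} .
\end{equation}
Cycles that only retrace themselves pump nothing and are excluded. Both currents are centered Gaussians, so $R$ is also the ratio of the medians of $|I^{NS}|$ and $|I^N|$. A large $R$ thus describes typical samples, and does not come from an accidental zero of $I^N$.

We begin with ideal contacts, $T_1=T_2=1$, in a magnetic field. With $\nu=\nu_2$ and $y=1+z$, the kernels are $K^N=2\nu(1-\nu)/y^2$ and
\begin{equation}
K^{NS}_{\beta=2}=\frac{4\nu(1-\nu)}{(1+\nu)^2}\left[\frac1{(y-\nu)^2}+\frac1{(y+\nu)^2}+\frac{1-\nu}\nu f(y,\nu)\right].\label{ideal}
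\end{equation}
Equal amplitudes $\rho$ and a phase difference $\phi=\pi/2$ give a circular cycle, for which
\begin{equation}
J[(w+z)^{-2}]=2\pi\rho^2\int_0^{2\pi}\frac{\cos t\,dt}{(w+2\rho^2-2\rho^2\cos t)^2}
=\frac{8\pi^2\rho^4}{[w(w+4\rho^2)]^{3/2}} .\label{circle}
\end{equation}
Using the integral form of $f$, we find the enhancement at every amplitude:
\begin{gather}
R^2=\frac2{(1+\nu)^2}\left[\Phi(\nu)+\Phi(-\nu)+\frac{1-\nu}{2\nu^2}\int_{-\nu}^{\nu}h\,\Phi(h)\,dh\right],\label{R}\\
\Phi(h)=[(1-h)(1-\zeta h)]^{-3/2},\qquad \zeta=\frac1{1+4\rho^2}.\nonumber
\end{gather}
These formulas have the following consequences.

(1). The rms current $I^{NS}$ crosses over from $\rho^2$ to $\rho^{1/2}$, as the normal current does~\cite{shutenko}. The weak and strong pumping limits of $R$ are
\begin{align}
R_w^2&=\frac{2(2+\nu+5\nu^2-\nu^3+\nu^4)}{(1-\nu)^3(1+\nu)^5},\\
R_s^2&=\frac2{(1+\nu)^2}\left[\frac1{(1-\nu)^{3/2}}+\frac1{(1+\nu)^{3/2}}
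+\frac{1-\nu}{\nu^2}\Big(\frac{2-\nu}{\sqrt{1-\nu}}-\frac{2+\nu}{\sqrt{1+\nu}}\Big)\right].\label{Rs}
\end{align}
For $N_2/N_1=1$, $2$ and $10$ they give $R_w\approx2.79$, $4.48$ and $27.1$, and $R_s\approx1.77$, $2.05$ and $4.51$. For $N_2\gg N_1$,
\begin{equation}
R_w\simeq\frac1{\sqrt2}\Big(\frac{N_2}{N_1}\Big)^{3/2},\qquad
R_s\simeq\frac1{\sqrt2}\Big(\frac{N_2}{N_1}\Big)^{3/4}.
\end{equation}

(2). On circles, $R$ decreases monotonically from $R_w$ to $R_s$ as the amplitude grows. By Eqs.~(\ref{f}) and (\ref{ideal}),
\begin{equation}
K^{NS}=\sum_{l\ge1}a_l\,y^{-l-1},\qquad a_l\ge0 .\label{series}
\end{equation}
By Eq.~(\ref{circle}), $\Phi(h)=J[(y-h)^{-2}]/J[y^{-2}]$, so $lJ[y^{-l-1}]/J[y^{-2}]$ is the coefficient of $h^{l-1}$ in $\Phi$. That coefficient is a polynomial in $\zeta$ with positive coefficients, and $\zeta$ decreases with $\rho$.

(3). The same two limits bound $R$ for harmonic voltages with any amplitudes and any phase difference. Let $\chi(X)$ be the winding number of the cycle about $X$, and let a tilde denote the Fourier transform in the $X$ plane. Stokes' theorem gives
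\begin{equation}
J[K]=\int\frac{d^2k}{(2\pi)^2}\,\tilde K(k)\,k^2|\tilde\chi(k)|^2 .\label{fourier}
\end{equation}
A harmonic cycle is an ellipse, which is a linear image of a circle. Along each direction of $k$, its $|\tilde\chi|^2$ is therefore proportional to that of some circle. Since $\tilde K$ is isotropic, $J[K]$ is a positive combination of its values on circles, with weights independent of $K$. Keeping only the first of the three positive terms in Eq.~(\ref{Rs}), we get
\begin{equation}
R_w\ \ge\ R\ \ge\ R_s\ >\ \frac1{\sqrt2}\Big(\frac N{N_1}\Big)^{3/4}.\label{bound}
\end{equation}
For $N_2\ge10N_1$ the right-hand side exceeds 4.27. Every harmonic cycle then gives a larger enhancement than the best single-level value of 4.23.

(4). For cycles of arbitrary shape the sharp bound is
\begin{equation}
\inf R^2=\frac4{(1-\nu)(1+\nu)^3}+\frac{2(1-\nu)(\artanh\nu-\nu)}{\nu^2(1+\nu)^2}
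\ >\ \max\Big(\frac{64}{27},\frac N{2N_1}\Big).\label{inf}
\end{equation}
To prove it, write $y^{-l-1}=\int_0^\infty s^le^{-sy}ds/l!$. Its Fourier transform is $\pi/l$ times the average of $e^{-k^2/4s}$, where $s$ is a sum of $l$ independent exponential variables of unit mean. This average increases with $l$, so Eq.~(\ref{fourier}) gives $J[y^{-l-1}]\ge J[y^{-2}]/l$ for every cycle. Equation~(\ref{series}) then gives $R^2\ge\int_0^\infty K^{NS}dz/\int_0^\infty K^Ndz$, which is the expression in Eq.~(\ref{inf}).

Equality is approached when $k^2|\tilde\chi|^2$ concentrates at $k=0$. To achieve this, take many equally spaced level curves of a smooth radial bump and join them by segments traversed in both directions. As their number grows, $\chi$ divided by that number approaches a multiple of the bump. Widening the bump then concentrates $\tilde\chi$ at $k=0$.

Next we turn to ideal contacts in zero field. Here $u_j=1/2$, $v_j=\frac12\tan(\alpha_j/2)$ and $\mu=1$. Equation~(\ref{saddle}) gives $\kappa=\lambda\lambda'$ with
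\begin{equation}
\lambda=\sqrt{\nu_1/\nu_2}\,\tan\frac{\theta-\psi}2=\sqrt{\nu_2/\nu_1}\,\tan\Big(\frac\pi4-\frac\theta2\Big).
\end{equation}
At $\psi=0$, logarithmic differentiation yields $\partial_\psi\theta=\cos\theta/(\sin\theta+\cos\theta)$ and $\partial_\psi\ln\lambda=-1/(\sin\theta+\cos\theta)$. Equation~(\ref{K1}) then takes the form (\ref{series}), with
\begin{equation}
a_l=\frac{8\lambda^{2l}}{1+\sin2\theta}\times
\begin{cases}\cos^2\theta\,(l+\sin\theta)^2,& l\ \text{odd},\\[2pt]
\dfrac l{l+1}\,(l\sin\theta-\cos^2\theta)^2,& l\ \text{even}.\end{cases}
\end{equation}
The arguments in (2) and (3) apply again. For harmonic voltages $R$ is therefore largest at weak pumping, where $R_w^2=\sum_l(l+1)a_l/(4\nu_1\nu_2)$.

For $N_2\ll N_1$ we have $\theta\to0$ and $\lambda^2\simeq\nu_2$, and the term $l=1$ gives $R_w\to2$. For $N_1=N_2$ we have $\theta=\pi/4$ and $\lambda=\sqrt2-1$, and the series sums to
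\begin{equation}
R_w^2=\frac74+\frac{13\sqrt2}{16},\qquad R_w\approx1.70 .
\end{equation}
For $N_2\gg N_1$ we have $\cos\theta\simeq2\nu_1$ and $\lambda^2\simeq\nu_1$, and the term $l=2$ gives $R_w\simeq4\sqrt{N_1/N_2}$. Since $R_w$ is continuous in $\nu$ with finite limits at both ends, it is bounded. For $N_2\gg N_1$, switching on the field multiplies the weakly pumped rms current $I^{NS}$ by $(N_2/N_1)^2/(4\sqrt2)$ and leaves that of $I^N$ unchanged.

The origin of this difference can be read from the kernels. In Eq.~(\ref{KN}) the scale of $z$ is the total escape rate $g$. In zero field the superconductor induces a gap in the conductor~\cite{melsen}, and the scale stays of the same order. The field closes that gap. A quasiparticle returned by the superconductor then remains in the conductor until it finds the normal lead, which produces the term $(g_1+z)^{-2}$ in Eq.~(\ref{K2}). At fixed gate voltages, widening the right contact therefore suppresses $I^N$ while $I^{NS}$ stays finite.

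Finally, we consider tunnel barriers. If the right contact is much the narrower one, $\nu_2\to0$, Eqs.~(\ref{K1}) and (\ref{K2}) both give $R\to2T_A/T_2$ for every cycle. This is the ratio of the Andreev and normal conductances of that contact~\cite{beenakker}, as expected for a weakly coupled probe. A barrier at the left contact acts like a small $N_1$. For $N_1=N_2$, $T_2=1$ and $T_1\ll1$, the leading terms are $K^N\simeq2T_1^2/(\frac12+z)^2$ and $K^{NS}_{\beta=2}\simeq T_1^2/(\frac12T_1+z)^2$. Equation~(\ref{circle}) then gives
\begin{equation}
R_w\simeq T_1^{-3/2}/\sqrt2,\qquad R_s\simeq T_1^{-3/4}/\sqrt2 .
\end{equation}
The large enhancement thus does not require contacts of unequal width.

These results assume many channels and chaotic mixing within the dwell time, as in a large open quantum dot. They do not describe a clean single-wall nanotube, which has two channels. We have treated only the two limits of the field dependence. The adiabatic approximation requires $\omega$ to be small compared with the gap of the lead and with the escape rate into the normal lead.

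To summarize, Eqs.~(\ref{var}), (\ref{K1}) and (\ref{K2}) determine the distribution of the current pumped through a many-channel chaotic conductor with a superconducting lead, for any cycle and any contact transparencies. The factor of four found for weak pumping at one resonance is replaced by an explicit function of the contacts and the cycle. For ideal contacts and harmonic voltages this function is bounded in zero field. In a weak magnetic field it exceeds $(N/N_1)^{3/4}/\sqrt2$ at every amplitude and phase difference.

\end{document}
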